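\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\LC{\mathrm{LC}}
\def\vol{\mathrm{vol}}
\def\cov{\mathrm{Cov}}
\def\var{\mathrm{Var}}
\def\esc#1{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric cones and local minimizers of the Mahler volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fradelizi and Mar\'in Sola found conditions on the barycenter, entropy, covariance and varentropy of a local minimizer of the functional Mahler volume. We strengthen their first and second order conditions. We then disprove the strongest possible form of their theorem, namely that every local minimizer is global. The exponential function on a symmetric cone is a local minimizer if and only if the cone has no Lorentz factor, and this gives strict, non-global local minimizers in every dimension $n\ge6$. Likewise, in every dimension $d\ge5$ the volume product of convex bodies has strict local minimizers which are not polytopes.
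\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^d$ with the origin in its interior and polar body $K^\circ$, put $M(K)=\vol(K)\vol(K^\circ)$. The \emph{volume product} is $P(K)=\min_zM(K-z)$, and the minimum is attained at the Santal\'o point $s(K)$. We write $\Delta^d$ for a simplex.

Let $\LC_n$ be the set of upper semicontinuous, integrable, log-concave functions $f=e^{-\varphi}$ on $\R^n$ which are positive near the origin, with the $L^1$ topology. If $\varphi^*$ is the Legendre transform of $\varphi$, the polar and the \emph{Mahler volume} of $f$ are
\[
f^\circ=e^{-\varphi^*}\quad\text{and}\quad M(f)=\int f\int f^\circ .
\]
Let $X$ and $Y$ be random vectors with densities proportional to $f$ and $f^\circ$. The covariance, entropy and varentropy of $f$ are $\cov(f)=\cov(X)$, $h(f)=\E\varphi(X)$ and $V(f)=\var\,\varphi(X)$. The following result is a functional counterpart of a theorem of Klartag \cite{Kl}.

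\begin{thmA}[Fradelizi and Mar\'in Sola \cite{FMS}]
If $f$ is a local minimizer of $M$, then $\E X=\E Y=0$, $h(f)+h(f^\circ)=n$,
\[
\cov(f^\circ)\ge\cov(f)^{-1}\quad\text{and}\quad V(f)+V(f^\circ)\ge n .
\]
\end{thmA}

Its purpose was to derive the inequality $M(f)\ge e^n$ from the strong slicing conjecture. The value $e^n$ is attained by $f_0(x)=e^{-\sum x_i}\chi_{[-1,\infty)^n}(x)$. Since then, Mahler's conjecture $P(K)\ge P(\Delta^d)$ has been proved for $d=3$ in \cite{CLXX}. Preprints of OpenAI prove it in all dimensions, together with its functional form \cite{O1}, and also prove the strong slicing conjecture \cite{O2}.

These results concern the global minimum. Much less is known about local minimizers, which are the subject of Theorem~A. Kim and Reisner \cite{KR} proved that the simplex is a strict local minimizer of $P$, by a method introduced in \cite{NPRZ} for the cube among symmetric bodies. A local minimizer has no boundary point of positive Gauss curvature \cite{RSW,HHL}, and a functional version of this fact is in \cite{GM}. The survey \cite{FMZ} records as open the question whether a local minimizer must be a polytope.

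We first strengthen both halves of Theorem~A.

\begin{theorem}\label{t:nec}
Let $f=e^{-\varphi}\in\LC_n$ be a local minimizer of $M$. Then $h(f)+h(f^\circ)=n$, and the following hold.
\begin{enumerate}
\item For every Lipschitz convex function $\psi$ on $\R^n$,
\[
\E\psi(X)\le\E\psi(\nabla\varphi^*(Y))+\frac1{\int f^\circ}\int_{\partial\,\mathrm{supp}f^\circ}\psi^\infty(\mathbf n)\,f^\circ\,d\mathcal H^{n-1},
\]
where $\psi^\infty(z)=\lim_{t\to\infty}\psi(tz)/t$ and $\mathbf n$ is the outer unit normal. The same is true with $f$ and $f^\circ$ exchanged.
\item For all $x,y\in\R^n$ and $s\in\R$,
\[
\var\bigl(s\varphi(X)+\esc{y,X}\bigr)+\var\bigl(s\varphi^*(Y)+\esc{x,Y}\bigr)\ge ns^2+2\esc{x,y}.
\]
\end{enumerate}
\end{theorem}

For linear $\psi$ the right side of (1) vanishes, and we recover $\E X=\E Y=0$. The cases $s=0$ and $x=y=0$ of (2) give the two inequalities of Theorem~A. The case $x=0$ gives
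\[
\min_y\var\bigl(\varphi(X)+\esc{y,X}\bigr)+V(f^\circ)\ge n .
\]
This is an equality for $f_0$, whereas $V(f_0)+V(f_0^\circ)=2n$.

The best conclusion one could hope for in Theorem~A is that $f=c\,f_0\circ A$ with $c>0$ and $A$ linear. Our main result shows that this conclusion is false.

A \emph{symmetric cone} is a self-dual convex cone whose linear automorphisms act transitively on its interior. It is a product of irreducible factors of three kinds: half-lines; Lorentz cones, that is, cones over Euclidean balls of dimension at least two; and cones of positive semidefinite Hermitian $r\times r$ matrices, $r\ge3$, over $\R$, $\mathbb C$, $\mathbb H$ or (for $r=3$) the octonions. For a symmetric cone $C\subset\R^n$ with identity element $\one$, and with the inner product normalized as in Section~\ref{s:prelim}, put
\[
f_C(x)=e^{-\esc{\one,x}}\chi_C(x+\one)\quad\text{and}\quad K_C=\{x\in\one^\perp:x+\one\in C\}.
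\]
The orthant gives $f_0$ and the simplex.

\begin{theorem}\label{t:fun}
The function $f_C$ is a local minimizer of $M$ on $\LC_n$ if and only if $C$ has no Lorentz factor. In that case it is strict: if $f$ is close enough to $f_C$ and $M(f)\le M(f_C)$, then $f=c\,f_C\circ A$ with $c>0$ and $A\in GL_n$.
\end{theorem}

\begin{theorem}\label{t:body}
Let $n\ge2$. The body $K_C$ is a local minimizer of $P$ for the Hausdorff distance if and only if $C$ has no Lorentz factor. In that case it is strict: if $K$ is close enough to $K_C$ and $P(K)\le P(K_C)$, then $K$ is an affine image of $K_C$.
\end{theorem}

\begin{corollary}\label{c:main}
For every $n\ge6$, there is a strict local minimizer $f\in\LC_n$ with $M(f)=\frac{\pi^4}{32}e^n>3e^n$. For every $d\ge5$, there is a strict local minimizer $K\subset\R^d$ of $P$ which is not a polytope and has $P(K)=\frac{\pi^4}{32}P(\Delta^d)$.
\end{corollary}

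For $d=5$, the body is the set of real positive semidefinite $3\times3$ matrices of trace one. In dimensions $d\le3$ every strict local minimizer is a simplex (Proposition~\ref{p:low}). We do not decide the case $d=4$, nor the functional problem for $n\le5$.

The closest earlier works are \cite{KR} and \cite{Kl}. We use Klartag's formulation of the volume product by Laplace transforms of cones. He also observed that homogeneous cones give equality in his covariance inequality, so that test cannot tell matrix cones from Lorentz cones. As in \cite{NPRZ,KR}, we find a gain of first order in the size of the perturbation. The new difficulty is that the boundary is curved, so that the quadratic error term can be as large as this gain. We show that the error averages out, in the spirit of compensated compactness, because a Radon transform on the extreme rays is compact. This compactness fails exactly for Lorentz factors. The results stated above do not rely on \cite{O1,O2}.

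Section~\ref{s:prelim} collects background on cones. Section~\ref{s:boundary} studies the boundary of a symmetric cone. In Section~\ref{s:main} we prove local minimality for cones, and then Theorems~\ref{t:body} and \ref{t:nec}. Section~\ref{s:fun} passes from cones to functions and ends with the low dimensions.

\section{Preliminaries}\label{s:prelim}

Let $D\subset\R^N$ be a closed convex cone which has non-empty interior and contains no line. Put
\[
D^*=\{y:\esc{x,y}\ge0\text{ for all }x\in D\},\qquad \ell_D(b)=\int_De^{-\esc{b,x}}\,dx .
\]
The integral is finite exactly when $b\in\operatorname{int}D^*$. We call $(D,a,b)$ a \emph{triple} if $a\in\operatorname{int}D$ and $b\in\operatorname{int}D^*$, and we define
\[
\cM(D,a,b)=\esc{a,b}^N\,\ell_D(b)\,\ell_{D^*}(a).
\]
For $A\in GL_N$, the triple $(AD,Aa,A^{-T}b)$ is called \emph{equivalent} to $(D,a,b)$; it has the same value of $\cM$. Cones converge when their intersections with the unit ball do. A direct computation gives
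\begin{equation}\label{e:conic}
M\bigl(e^{-\esc{b,\cdot}}\chi_D(\cdot+a)\bigr)=e^{\esc{a,b}}\,\ell_D(b)\,\ell_{D^*}(a).
\end{equation}

We take the following facts from \cite{FK}. For Corollary~\ref{c:main} one only needs real symmetric matrices, for which they are linear algebra.

A symmetric cone $C$ is the cone of squares of a Euclidean Jordan algebra $J=\bigoplus_iJ_i$, where $J_i$ is simple, of dimension $N_i$ and rank $r_i$, with unit $\one_i$. Half-lines have rank one and Lorentz cones have rank two. We identify $J$ isometrically with $\R^N$, using
\[
\esc{x,y}=\sum_i\frac{N_i}{r_i}\operatorname{tr}(x_iy_i).
\]
Then $C^*=C$, $|\one_i|^2=N_i$ and $\ell_C(b)=\ell_C(\one)\prod_i\det(b_i)^{-N_i/r_i}$. In particular,
\begin{equation}\label{e:mean}
\int_Cx\,e^{-\esc{\one,x}}\,dx=\ell_C(\one)\,\one .
\end{equation}

Every $x$ has a spectral decomposition $x=\sum_l\lambda_lc_l$, where $(c_l)$ is a Jordan frame, that is, a family of orthogonal primitive idempotents with sum $\one$. A frame determines the orthogonal Peirce decomposition $J=\bigoplus_l\R c_l\oplus\bigoplus_{l<m}J_{lm}$ into ``matrix entries''. Let $\cK$ be the identity component of the automorphism group of $J$. It is a compact group of isometries, and it is transitive on the ordered frames of each $J_i$. Under Lebesgue measure, the ordered eigenvalues in each $J_i$ have a polynomial density.

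Let $\cE$ be the set of points $c/\esc{c,\one}$, where $c$ is a primitive idempotent. It is a compact analytic manifold whose components are the $\cK$-orbits $\cE_i=\cE\cap J_i$. Its tangent space at the point given by $c_l$ is $\bigoplus_{m\ne l}J_{lm}$. For $q\in\cE$, the face $F_q=C\cap q^\perp$ is a symmetric cone generated by $\cE\cap q^\perp$. The least eigenvalue of $x$ is
\[
\lambda(x)=\min_{q\in\cE}\esc{x,q}=\max\{t:x-t\one\in C\}.
\]

\begin{lemma}\label{l:hom}
For $a,b\in\operatorname{int}C$ we have $\cM(C,a,b)\ge\cM(C,\one,\one)$. Equality holds only if $(C,a,b)$ is equivalent to $(C,t\one,\one)$ for some $t>0$.
\end{lemma}

\begin{proof}
After applying an automorphism and rescaling $a$, we may assume that $b=\one$ and $\esc{a,\one}=N$. The function $\ell_C$ is strictly convex, and by \eqref{e:mean} the point $\one$ is critical on this hyperplane.
\end{proof}

\section{On the boundary of a symmetric cone}\label{s:boundary}

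In this section $N\ge2$ and $C$ has no Lorentz factor. The symbols $\lesssim$ and $\gtrsim$ hide positive constants depending only on $C$.

From now on $X$ and $Z$ denote points of $\partial C$. Call $X$ \emph{regular} if its zero eigenvalue is simple. In that case let $\gamma(X)>0$ be its next eigenvalue, and let $q(X)=\nabla\lambda(X)$, which is the only point of $\cE$ orthogonal to $X$. The regular points form a smooth hypersurface, fibered over $\cE$ by the relative interiors of the faces $F_q$. For $\theta>1$, let $\Omega_\theta$ be the compact set of regular points whose non-zero eigenvalues lie in $[1/\theta,\theta]$.

Each point of $\R^N$ is uniquely $X+t\one$ with $X\in\partial C$ and $t\in\R$, and Lebesgue measure becomes $\sigma(dX)\,dt$. Consider the probability measure
\[
\mu(dX)=\frac{e^{-\esc{\one,X}}\,\sigma(dX)}{N\ell_C(\one)} .
\]
Let $\nu$ be the law of $q(X)$, and $\mu_q$ the conditional law of $X$ given $q(X)=q$. The measure $\mu_q$ has a positive continuous density on the relative interior of $F_q$, and depends $\cK$-equivariantly on $q$. Since $\gamma$ is a difference of two eigenvalues of $X+t\one$, the polynomial density of the eigenvalues gives
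\begin{equation}\label{e:gap}
\int(1+|X|)^2\,\gamma(X)^{-1/2}\,d\mu<\infty .
\end{equation}

Let $\cF=\{(p,q)\in\cE^2:p\perp q\}$. Its $\cK$-orbits are the non-empty sets $\cF_{ij}=\cF\cap(\cE_i\times\cE_j)$. Let $\omega$ be the invariant probability measure on $\cF$ with
\[
\omega(\cF_{ij})=\frac{N_iN_j-\delta_{ij}N_i}{N(N-1)} .
\]
It has full support and is symmetric in $p$ and $q$. We write $\omega_q$ for its conditional law on $\cE\cap q^\perp$.

\begin{lemma}\label{l:coupling}
The marginals of $\omega$ equal $\nu$. There is a positive, continuous, $\cK$-invariant function $k(X,p)$, defined for regular $X$ and $p\in\cE\cap q(X)^\perp$, such that
\[
\int p\,k(X,p)\,\omega_{q(X)}(dp)=\frac X{N-1},\qquad \int k(X,p)\,\mu_q(dX)=1\quad\text{for }(p,q)\in\cF .
\]
\end{lemma}

\begin{proof}
For a polynomial vector field $\Theta$, the divergence theorem gives
\[
\int\esc{\Theta(X),q(X)}\,d\mu=\frac1{N\ell_C(\one)}\int_C\bigl(\esc{\Theta,\one}-\operatorname{div}\Theta\bigr)e^{-\esc{\one,x}}\,dx .
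\]
Take $\Theta=\one_j$ and then $\Theta(x)=\esc{x,\one_i}\one_j$. Since $\esc{\cdot,\one_j}$ is the indicator of $\cE_j$ on $\cE$, we get from \eqref{e:mean} that
\begin{equation}\label{e:mass}
\nu(\cE_j)=\frac{N_j}N,\qquad \int\esc{X,\one_i}\esc{q(X),\one_j}\,d\mu=(N-1)\,\omega(\cF_{ij}).
\end{equation}
The first identity identifies the marginals.

Let $X$ be regular and $q=q(X)$. On the span of $F_q$, the function
\[
z\mapsto\int e^{\esc{z,p}}\,\omega_q(dp)-\frac{\esc{z,X}}{N-1}
\]
has positive definite Hessian. It is coercive because $X$ is in the relative interior of $F_q$. Let $z(X)$ be its minimizer and put $k(X,p)=e^{\esc{z(X),p}}$. This function is continuous and invariant, and it satisfies the first required identity. By invariance, $\int k(X,p)\,\mu_q(dX)$ is constant on each $\cF_{ij}$. Integrating over $\cF_{ij}$ and using \eqref{e:mass} shows that the constant is $1$.
\end{proof}

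We can therefore couple two boundary points by the probability measure
\begin{equation}\label{e:Gamma}
d\Gamma=\omega(dp,dq)\;k(X,p)\,\mu_q(dX)\;k(Z,q)\,\mu_p(dZ).
\end{equation}
Under $\Gamma$ we have $q=q(X)$ and $p=q(Z)$. Both $X$ and $Z$ have the law $\esc{\cdot,\one}\,d\mu/(N-1)$.

The next lemma is where Lorentz factors must be excluded.

\begin{lemma}\label{l:radon}
The operator $\cR g(q)=\int g\,d\omega_q$ is compact on $L^2(\nu)$. Its square maps the unit ball of $L^1(\nu)$ into a uniformly integrable set.
\end{lemma}

\begin{proof}
Between different components of $\cE$, the operator has a constant kernel. On a component of rank one, its diagonal block vanishes. It is therefore enough to treat an irreducible cone of rank at least three.

Fix $p\in\cE$. The pairs $(q,p')$ with $p\perp q\perp p'$ form a compact connected analytic manifold, on which $\omega_p(dq)\,\omega_q(dp')$ has a smooth density. The map $(q,p')\mapsto p'$ is onto $\cE$, since $p+p'$ has rank at most two and is thus orthogonal to some $q$. By Sard's theorem this map is a submersion somewhere, and by analyticity it is one almost everywhere. Hence the law of $p'$ is absolutely continuous, and $\cR^2$ has an invariant integrable kernel $\kappa\ge0$.

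By invariance and Schur's test, the operators with kernels $\min(\kappa,t)$ converge to $\cR^2$ in norm as $t\to\infty$, both on $L^1$ and on $L^2$. This proves the second claim, and shows that $\cR^2$ is compact on $L^2$. Since $\cR$ is self-adjoint, it is compact too.
\end{proof}

Let $\Pi_1$ be the orthogonal projection of $L^2(\omega)$ onto the functions which, for fixed $q$, are restrictions of linear functions of $p$. Explicitly,
\begin{equation}\label{e:Pi}
\Pi_1\alpha(p,q)=\int\esc{Q_q^{-1}p,p'}\,\alpha(p',q)\,\omega_q(dp'),\qquad Q_q=\int p\otimes p\;\omega_q(dp),
\end{equation}
where $Q_q$ is inverted on the span of $F_q$. Define $\Pi_2$ by exchanging $p$ and $q$. Both operators are bounded on $L^1(\omega)$. For a linear map $\Phi$ of $\R^N$, put $H_\Phi(x,y)=\esc{\Phi x,y}$.

\begin{lemma}\label{l:rigid}
For every $\alpha\in L^1(\omega)$,
\[
\min_\Phi\|\alpha-H_\Phi\|_{L^1(\omega)}\lesssim\|\alpha-\Pi_1\Pi_2\alpha\|_{L^1(\omega)} .
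\]
\end{lemma}

\begin{proof}
Put $S=\Pi_1\Pi_2$. Writing \eqref{e:Pi} in coordinates, we see that $S\alpha(p,q)$ is a finite sum of terms
\[
g_1(p,q)\;\cR\Bigl[p'\mapsto\int g_2(p',q')\,\alpha(p',q')\,\omega_{p'}(dq')\Bigr](q)
\]
with $g_1,g_2$ continuous. Thus $S$ is compact on $L^2$. Moreover $|S^2\alpha|(p,q)\lesssim\cR^3g(q)$, where $g(p)=\int|\alpha(p,\cdot)|\,d\omega_p$. So $S^2$ maps the unit ball of $L^1$ into a uniformly integrable set. Such a set lies arbitrarily close in $L^1$ to a bounded subset of $L^2$. Hence $S^3$ is compact on $L^1$.

It follows that $I-S^3$ has closed range and a finite-dimensional kernel $\mathcal N$, so that
\[
\operatorname{dist}_{L^1}(\alpha,\mathcal N)\lesssim\|\alpha-S^3\alpha\|_1\lesssim\|\alpha-S\alpha\|_1 .
\]
Being finite-dimensional and $\cK$-invariant, $\mathcal N$ consists of continuous functions. A vector fixed by a product of orthogonal projections is fixed by each of them. So $\mathcal N$ is exactly the space of continuous functions on $\cF$ which are linear in each variable separately. It remains to show that such a function is bilinear on every $\cF_{ij}$. For $i\ne j$ this is clear, since $\cF_{ij}=\cE_i\times\cE_j$.

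For $i=j$ we use the standard argument behind the Borel--Weil theorem. We may assume that $C$ is irreducible, of rank $r\ge3$. Extend the functions in $\mathcal N$ to orthogonal pairs of points on extreme rays, homogeneously of degree one in each variable. Let $\mathcal G$ be the identity component of the group of automorphisms of $C$ with determinant one. This semisimple group acts on such pairs by $(p,q)\mapsto(gp,g^{-T}q)$. It maps faces linearly to faces, so it preserves $\mathcal N$.

The action on pairs of orthogonal extreme rays is transitive. The minimal parabolic subgroup attached to a frame $c_1,\dots,c_r$ fixes the pair of rays through $c_r$ and $c_1$ \cite[Chapter~VI]{FK}. By the Bruhat decomposition, the opposite unipotent subgroup $\mathcal U$ has a dense orbit on pairs of rays. (For matrices, $\mathcal U$ consists of unitriangular matrices acting by congruence.) Hence the $\mathcal U$-fixed vectors of $\mathcal N$ form a space of dimension at most one.

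Now $\mathcal N$ is a direct sum of irreducible representations. Each of them contains a non-zero $\mathcal U$-fixed vector, since $\mathcal U$ acts unipotently. So $\mathcal N$ is irreducible. The functions $H_\Phi$ form a non-zero invariant subspace, which must be all of $\mathcal N$.
\end{proof}

\section{Proofs of the main results}\label{s:main}

Theorems~\ref{t:fun} and \ref{t:body} both rest on the following statement.

\begin{theorem}\label{t:cone}
Let $C$ be a symmetric cone with no Lorentz factor. Every triple $(D,a,b)$ close enough to $(C,\one,\one)$ satisfies
\[
\cM(D,a,b)\ge\cM(C,\one,\one).
\]
Equality holds only if it is equivalent to $(C,t\one,\one)$ for some $t>0$.
\end{theorem}

The case $N=1$ is trivial, so let $N\ge2$. For $D$ close to $C$, the set $B^*=\{Y\in D^*:\esc{Y,\one}=1\}$ is uniformly bounded. Define the concave function
\[
\rho(x)=\max\{t:x-t\one\in D\}=\min_{Y\in B^*}\esc{x,Y},
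\]
and define $\rho^*$ in the same way with $D$ and $D^*$ exchanged. Put
\[
u=\rho-\lambda,\qquad w=\rho^*-\lambda,\qquad \xi=\nabla u,\qquad \eta=\nabla w .
\]
The functions $u$ and $w$ are Lipschitz, positively homogeneous, invariant under translation by $\R\one$, and concave on each $F_q$. Their gradients thus exist $\mu$-almost everywhere, and
\begin{equation}\label{e:grad}
q(X)+\xi(X)\in B^*,\qquad q(Z)+\eta(Z)\in D,\qquad \esc{\xi(X),X}=u(X).
\end{equation}
Likewise $\esc{\eta(Z),Z}=w(Z)$. We measure the size of the perturbation by
\[
\delta=\delta(D)=\int_{\Omega_4}(|u|+|w|)\,d\mu .
\]

\begin{lemma}\label{l:apriori}
For $D$ close to $C$,
\[
\int(|u|+|w|)\,d\mu+\int\esc{X,\one}\,\gamma^{1/2}\,(|\xi|^2+|\eta|^2)\,d\mu\lesssim\delta .
\]
In particular, $\delta=0$ only if $D=C$.
\end{lemma}

\begin{proof}
Let $W(p)=\max_{F_p\cap\Omega_2}|w|$. On a compact subset of the interior of its domain, a concave function is bounded by a constant times its $L^1$ norm. Hence $\int W\,d\nu\lesssim\delta$.

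For $Y\in B^*$, let $\tau(Y,p)$ be the length of the gradient at $p$ of the function $g_Y=-\esc{Y,\cdot}$ on $\cE$. Let $L\ge1$ be a uniform bound for the Hessians of these functions, and put
\[
m(p)=\max_{Y\in B^*}\Bigl(\frac{\tau(Y,p)^2}{4L}-\esc{Y,p}\Bigr)_+ .
\]
We first prove that
\begin{equation}\label{e:m}
\int m\,d\nu\lesssim\delta .
\end{equation}

Suppose that $m(p)>t>0$. Take a maximizing $Y$, and put $\tau=\tau(Y,p)$ and $r=\sqrt t+\tau\lesssim1$. Follow the geodesic from $p$ in the direction of the gradient for a distance $\tau/L$. At its endpoint,
\[
g_Y\ge g_Y(p)+\frac{\tau^2}{2L}>t+\frac{\tau^2}{4L}\gtrsim r^2 .
\]
Within distance $2r$ of $p$ we have $\tau(Y,\cdot)\lesssim r$. So this region contains a ball $U\subset\cE$ of radius $\gtrsim r$ on which $g_Y\gtrsim r^2\ge t$.

Fix a small constant $s>0$. For $p'\in\cE$, with corresponding idempotent $c'$, put
\[
Z'=\one-c',\qquad Z''=Z'+sY-\lambda(Z'+sY)\one,\qquad \Psi(p')=q(Z'').
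\]
For $s$ small, $Z'$ and $Z''$ lie in $\Omega_2$, and $\Psi$ is a diffeomorphism of $\cE$ which is $C^1$-close to the identity, uniformly in $Y$. The point $\Psi(p')$ depends smoothly on $Y$, viewed as a variable in a ball of $\R^N$. It equals $p'$ when $Y$ has no component tangent to $\cE$ at $p'$, because $c'$ then remains a spectral idempotent. Hence $|\Psi(p')-p'|\lesssim\tau(Y,p')\lesssim r$ on $U$. Since $Y\in D^*$, we have $\rho^*(Z'+sY)\ge\rho^*(Z')$, and so
\[
w(Z'')\ge\rho^*(Z')-\esc{Z'+sY,p'}=w(Z')+s\,g_Y(p').
\]
Thus $W(p')+W(\Psi(p'))\gtrsim t$ for all $p'\in U$.

Consequently, for a constant $c>0$, the set $\{W\ge ct\}$ fills a fixed proportion of a ball centered at $p$ of radius comparable to $r$. The weak type inequality for the Hardy--Littlewood maximal function on each $\cE_i$ gives $\nu\{m>t\}\lesssim\nu\{W\ge ct\}$. (If $\cE_i$ is a point, then $\tau=0$, $\Psi(p)=p$, and the bound is immediate.) Integrating in $t$ proves \eqref{e:m}. The function $m^*$, defined with $D$ and $D^*$ exchanged, satisfies the same bound.

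By the definition of $m$, for $Y\in B^*$ and $p\in\cE$,
\begin{equation}\label{e:pos}
\tau(Y,p)^2+\esc{Y,p}^2\lesssim\tau(Y,p)^2+|\esc{Y,p}|\lesssim\esc{Y,p}+2m(p).
\end{equation}
Let $X$ be a regular point at which $\xi$ exists, and put $q=q(X)$ and $Y=q+\xi(X)$. Write the spectral decomposition as $X=\sum_{l\ge2}t_lp_l$ with $p_l\in\cE$. Then $t_l\ge\gamma(X)$ and $\sum t_l=\esc{X,\one}$. The left sides of \eqref{e:pos} at the points $p_l$ control all Peirce components of $Y$ except the one along $q$. That component is determined by $\esc{Y,\one}=1$. Therefore
\[
\gamma(X)|\xi(X)|^2\lesssim\sum_lt_l\bigl(\esc{Y,p_l}+2m(p_l)\bigr)=u(X)+2\sum_lt_l\,m(p_l).
\]
In particular $u(X)\ge-2\sum_lt_l\,m(p_l)$. On the other hand, $q+m^*(q)\one\in D^*$ by the definition of $m^*$, which gives $u(X)\le m^*(q)\esc{X,\one}$. Hence
\[
|u(X)|+\gamma(X)|\xi(X)|^2\lesssim\esc{X,\one}\Bigl(m^*(q)+\sum_lm(p_l)\Bigr).
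\]
By \eqref{e:m}, the last bracket has average $\lesssim\delta$ over the $\cK$-orbit of $X$. The claim for $u$ and $\xi$ now follows from \eqref{e:gap}, and the claim for $w$ and $\eta$ follows by symmetry.
\end{proof}

Lemma~\ref{l:apriori} suggests only a bound $O(\delta)$ for the product of $\xi$ and $\eta$. The next lemma provides the cancellation that we need. We omit the index of a sequence from the notation.

\begin{lemma}\label{l:error}
Let $D\to C$ along a sequence, with $\delta>0$.
\begin{enumerate}
\item Fix $\theta>1$ and a continuous function $g$ on the set of $(X,Z)\in\Omega_\theta^2$ with $q(X)\perp q(Z)$. Put
\[
T_g\eta(X)=\int\!\!\int_{\Omega_\theta}g(X,Z)\,\eta(Z)\,\mu_p(dZ)\,\omega_{q(X)}(dp).
\]
Then $\int_{\Omega_\theta}|\xi|\,|T_g\eta|\,d\mu=o(\delta)$.
\item We have $\int\esc{\xi(X),\eta(Z)}\,d\Gamma=o(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l:apriori}, $\xi/\sqrt\delta$ and $\eta/\sqrt\delta$ are bounded in $L^2(\Omega_\theta,\mu)$ for each $\theta$. Let $\Theta_0$ be a smooth $\R^N$-valued function with compact support in the regular boundary. Choose a smooth bump function $\zeta$ with integral $1/(N\ell_C(\one))$, and put $\Theta(X+t\one)=\Theta_0(X)e^{-\esc{\one,X}}\zeta(t)$. Then
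\[
\int\esc{\eta,\Theta_0}\,d\mu=\int_{\R^N}\esc{\nabla w,\Theta}=-\int_{\R^N}w\operatorname{div}\Theta=O(\delta).
\]
Since $\delta\to0$, it follows that $\eta/\sqrt\delta\to0$ weakly in $L^2(\Omega_\theta,\mu)$.

If $g(X,Z)=g_1(X)g_2(Z)$, then $T_g$ factors through $\cR$, so it is compact on $L^2(\Omega_\theta,\mu)$. In general $\|T_g\|\le\|g\|_\infty$, so $T_g$ is compact by the Stone--Weierstrass theorem. Hence $\|T_g\eta\|_2=o(\sqrt\delta)$, and (1) follows from the Cauchy--Schwarz inequality.

(2) By (1) with $g=k(X,q(Z))\,k(Z,q(X))$, the region where $X,Z\in\Omega_\theta$ contributes $o(\delta)$. To bound the rest, let
\[
\varepsilon_\theta=\max_{(p,q)\in\cF}\int_{\Omega_\theta^c}\gamma(X)^{-1/2}\,k(X,p)\,\mu_q(dX).
\]
This integral is constant on each $\cF_{ij}$, so \eqref{e:gap} shows that $\varepsilon_\theta\to0$ as $\theta\to\infty$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:apriori},
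\[
\int\Bigl(\int_{\Omega_\theta^c}|\xi|\,k(\cdot,p)\,d\mu_q\Bigr)^2d\omega\le\varepsilon_\theta\int\gamma(X)^{1/2}|\xi(X)|^2\,d\Gamma\lesssim\varepsilon_\theta\,\delta .
\]
Without the restriction to $\Omega_\theta^c$, the same argument gives the bound $\lesssim\delta$. Both estimates also hold for $\eta$. Since $X$ and $Z$ are independent given $(p,q)$, the region where $X\notin\Omega_\theta$ or $Z\notin\Omega_\theta$ contributes $\lesssim\sqrt{\varepsilon_\theta}\,\delta$. Now let $\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Suppose that the theorem fails. By Lemma~\ref{l:hom}, there is then a sequence $(D,a,b)\to(C,\one,\one)$ such that
\begin{equation}\label{e:contra}
\cM(D,a,b)\le\cM(C,\one,\one)
\end{equation}
and no $D$ is a linear image of $C$.

\smallskip
\emph{Step 1: choice of position.} As $D\to C$ and $\Phi\to0$, we have, uniformly on $\Omega_4$,
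\begin{equation}\label{e:exp}
\begin{split}
u_{(I+\Phi)D}(X)&=u_D(X)-H_\Phi(X,q(X))+o(|\Phi|),\\
w_{(I+\Phi)D}(Z)&=w_D(Z)+H_\Phi(q(Z),Z)+o(|\Phi|).
\end{split}
\end{equation}
Indeed, $u'=u_{(I+\Phi)D}(X)$ tends to zero and solves $\rho_D((I+\Phi)^{-1}(X-u'\one))=0$. Hence $u'=\rho_D(X-\Phi X)+o(|\Phi|)$. The concave functions $\rho_D$ converge to $\lambda$, which is smooth near $\Omega_4$, so their supergradients converge uniformly there. This gives the first line. The second follows by applying it to $D^*$ and $(I+\Phi)^{-T}$.

Let $\mathcal S$ be a linear complement of $\{\Phi:H_\Phi=0\text{ on }\cF\}$. Since $F_q\cap\Omega_4$ has the same span as $F_q$,
\begin{equation}\label{e:norm}
|\Phi|\lesssim\int_{\Omega_4}|H_\Phi(X,q(X))|\,d\mu\qquad\text{for }\Phi\in\mathcal S .
\end{equation}
By \eqref{e:exp}, there is a closed ball around $0$ in $\mathcal S$ on which $\delta((I+\Phi)C)$ vanishes only at $0$. Let $\Phi_D$ minimize $\delta((I+\Phi)D)$ on this ball. Then $\Phi_D\to0$ by continuity. Replace each triple by its image under $I+\Phi_D$. Convergence and \eqref{e:contra} are preserved, and $\delta=\delta(D)>0$. By minimality, for every sequence $\Phi\to0$ in $\mathcal S$ we eventually have $\delta((I+\Phi(I+\Phi_D)^{-1})D)\ge\delta$. In view of \eqref{e:exp}, this gives
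\begin{equation}\label{e:minimal}
\int_{\Omega_4}\Bigl(|u(X)-H_\Phi(X,q(X))|+|w(X)+H_\Phi(q(X),X)|\Bigr)d\mu\ge\delta-o(|\Phi|).
\end{equation}

\emph{Step 2: the first order term.} The point $X+t\one$ lies in $D$ exactly when $t\ge-u(X)$. Let $\mu^b$ be the probability measure proportional to $e^{-\esc{b,X}}\sigma(dX)$. By Jensen's inequality,
\[
\log\frac{\ell_D(b)}{\ell_C(b)}=\log\int e^{\esc{b,\one}u}\,d\mu^b\ge\esc{b,\one}\int u\,d\mu^b=N\int u\,d\mu+o(\delta).
\]
For the last equality, integrate first along rays. As $u$ and $\sigma$ are homogeneous, this leaves a weight proportional to $\esc{b,X}^{-N}$ on a compact base of $\partial C$. The weight converges uniformly as $b\to\one$, and $\int|u|\,d\mu\lesssim\delta$.

The same estimate holds for $D^*$, $a$ and $w$. Now $\cM(D,a,b)\le\cM(C,a,b)$ by \eqref{e:contra} and Lemma~\ref{l:hom}. Hence
\begin{equation}\label{e:first}
\int(u+w)\,d\mu\le o(\delta).
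\end{equation}

\emph{Step 3: duality.} By \eqref{e:grad} and $p\perp q$, we have $\Gamma$-almost everywhere
\[
G:=\esc{q+\xi(X),\,p+\eta(Z)}=\esc{\xi(X),p}+\esc{q,\eta(Z)}+\esc{\xi(X),\eta(Z)}\ge0 .
\]
Lemmas~\ref{l:coupling} and \ref{l:error} give
\[
\int G\,d\Gamma=\frac1{N-1}\int(u+w)\,d\mu+o(\delta).
\]
By \eqref{e:first}, the non-negative function $G$ is therefore $o(\delta)$ in $L^1(\Gamma)$. Let $\bar\mu_q$ be the normalized restriction of $\mu_q$ to $\Omega_4$. Since $k$ is bounded below there,
\begin{equation}\label{e:G}
\int|G|\;\bar\mu_q(dX)\,\bar\mu_p(dZ)\,\omega(dp,dq)=o(\delta).
\end{equation}

\emph{Step 4: the perturbation is almost linear.} Define on $\cF$
\[
\alpha(p,q)=\int\esc{\xi(X),p}\,\bar\mu_q(dX),\qquad \beta(p,q)=\int\esc{q,\eta(Z)}\,\bar\mu_p(dZ).
\]
Fix $X\in\Omega_4$ and $q=q(X)$. Multiply $G$ by the vector $p$, and integrate against $\bar\mu_p(dZ)\,\omega_q(dp)$. By \eqref{e:G}, the result is $o(\delta)$ in $L^1(\Omega_4,\mu)$. By Lemma~\ref{l:error}(1), so is the contribution of $\esc{\xi,\eta}$. Thus
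\[
\int\bigl(\esc{\xi(X),p}+\beta(p,q)\bigr)\,p\;\omega_q(dp)=o(\delta)\quad\text{in }L^1(\Omega_4,\mu).
\]
By \eqref{e:Pi}, the norm of the linear functional $\esc{\xi(X),\cdot}+\Pi_1\beta(\cdot,q)$ on the span of $F_q$ is then $o(\delta)$ in $L^1(\Omega_4,\mu)$. Average this functional against $\bar\mu_q$, or evaluate it at $X$. We obtain, respectively,
\[
\alpha+\Pi_1\beta=o(\delta),\qquad u(X)+\Pi_1\beta(X,q(X))=o(\delta).
\]
Here and below, the errors are measured in $L^1(\omega)$ and in $L^1(\Omega_4,\mu)$. By symmetry,
\[
\beta+\Pi_2\alpha=o(\delta),\qquad w(Z)+\Pi_2\alpha(q(Z),Z)=o(\delta).
\]
Hence $\alpha-\Pi_1\Pi_2\alpha=o(\delta)$. Lemma~\ref{l:rigid} gives $\Phi\in\mathcal S$ with $\alpha=H_\Phi+o(\delta)$. Then $\beta=-H_\Phi+o(\delta)$, and so
\[
u(X)=H_\Phi(X,q(X))+o(\delta),\qquad w(Z)=-H_\Phi(q(Z),Z)+o(\delta).
\]
By \eqref{e:norm}, $|\Phi|\lesssim\delta$. So \eqref{e:minimal} yields $\delta\le o(\delta)$, a contradiction.
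\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:body}]
Here $N=n$. For a convex body $K\subset\one^\perp$ with the origin in its interior, let $D_K=\R_+(\one+K)$. Then $D_K^*=\R_+(\one-NK^\circ)$, and integration over slices gives
\begin{equation}\label{e:body}
\cM(D_K,\one,\one)=((N-1)!)^2M(K).
\end{equation}
By \eqref{e:mean}, $K_C^\circ=-K_C/N$ is centered, so $s(K_C)=0$.

Suppose that $C$ has no Lorentz factor. If $K$ is close to $K_C$, then so is $K-s(K)$, and Theorem~\ref{t:cone} gives $P(K)\ge P(K_C)$. In case of equality we have $t=1$, since equivalence preserves $\esc{a,b}$. The equivalence then fixes $\one$, preserves $\one^\perp$, and maps $K-s(K)$ to $K_C$.

Suppose now that $C$ has a Lorentz factor, which is the cone over a ball centered at $\one_i$. Replace this ball by a nearby body with the same center of symmetry which is not an ellipsoid. Apply \eqref{e:body} in that factor, together with the Blaschke--Santal\'o inequality and its equality case \cite{SR}. We obtain cones $D$ arbitrarily close to $C$ with
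\begin{equation}\label{e:lorentz}
\ell_D(\one)\,\ell_{D^*}(\one)<\ell_C(\one)^2 .
\end{equation}
Writing $D=D_K$, we get $P(K)\le M(K)<P(K_C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
We perform the two perturbations of \cite{FMS} simultaneously. For $t=1+s$, let $\tilde f(z)=f(z-x/t)^te^{-\esc{y,z}}$. A change of variables gives
\[
\log M(\tilde f)=n\log t-\frac{\esc{x,y}}t+\log\int e^{-t\varphi(z)-\esc{y,z}}dz+\log\int e^{-t\varphi^*(z)-\esc{x,z}}dz .
\]
Since $f$ and $f^\circ$ decay exponentially, this is smooth near $(s,x,y)=0$, where it has a local minimum. The vanishing of the derivative in $s$ gives $h(f)+h(f^\circ)=n$. The non-negativity of the Hessian is (2).

For (1) we use Rotem's first variation formula \cite{Ro}, which requires no regularity. Applied to $f^\circ$ and $e^{-\psi^*}$, it states that
\[
\frac d{d\varepsilon}\Big|_{0^+}\int e^{-(\varphi+\varepsilon\psi)^*}=\int\psi(\nabla\varphi^*)f^\circ+\int_{\partial\,\mathrm{supp}f^\circ}\psi^\infty(\mathbf n)f^\circ\,d\mathcal H^{n-1}.
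\]
The derivative of $\log\int fe^{-\varepsilon\psi}$ at $0$ is $-\E\psi(X)$. So (1) follows from $M(fe^{-\varepsilon\psi})\ge M(f)$ for small $\varepsilon>0$. Polarity is a continuous involution of $\LC_n$, so $f^\circ$ is also a local minimizer, and the same argument applies to it.
\end{proof}

\section{Relationship between the geometric and functional problems}\label{s:fun}

A function close to $f_C$ need not be supported on a cone. We handle it through the cone over its epigraph. For $f=e^{-\varphi}\in\LC_n$, put
\begin{gather*}
D_f=\operatorname{cl}\{(x,s,t)\in\R^{n+2}:s>0,\ t\ge s\varphi(x/s)\},\\
a_f=(0,\,1,\,n+1-h(f^\circ)),\qquad b_f=(0,\,n+1-h(f),\,1).
\end{gather*}

\begin{lemma}\label{l:lift}
$(D_f,a_f,b_f)$ is a triple, and
\[
M(f)\ge\frac{e^n}{(n+2)^{n+2}}\,\cM(D_f,a_f,b_f).
\]
Equality holds only if $f=c\,e^{-\esc{b,\cdot}}\chi_D(\cdot+a)$ for some $c>0$ and some triple $(D,a,b)$ in $\R^n$.
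\end{lemma}

\begin{proof}
The function $g(s)=\int e^{-s\varphi(x/s)}dx=s^n\int f^s$ is log-concave by Pr\'ekopa's theorem. (This fact underlies the varentropy bound of \cite{FMW}.) With $\kappa=(\log g)'(1)=n-h(f)$, we have $g(s)\le g(1)e^{\kappa(s-1)}$, and so
\[
\ell_{D_f}(b_f)=\int_0^\infty e^{-(\kappa+1)s}g(s)\,ds\le e^{-\kappa}\int f .
\]
The dual cone is $D_f^*=\operatorname{cl}\{(y,s,t):t>0,\ s\ge t\varphi^*(-y/t)\}$. In the same way, $\ell_{D_f^*}(a_f)\le e^{-\kappa^\circ}\int f^\circ$ with $\kappa^\circ=n-h(f^\circ)$. Both integrals are finite, so we have a triple. Put $z=\esc{a_f,b_f}=\kappa+\kappa^\circ+2>0$. Then
\[
\cM(D_f,a_f,b_f)\le z^{n+2}e^{2-z}M(f)\le(n+2)^{n+2}e^{-n}M(f).
\]

In case of equality, $g(s)=g(1)e^{\kappa(s-1)}$ for all $s>0$. Since $\int f^s=s\int e^{-st}\vol\{\varphi\le t\}\,dt$, uniqueness of the Laplace transform shows that $\vol\{\varphi\le t\}$ is proportional to $(t+\kappa)_+^n$. Let $x_0$ minimize $\varphi$, so that $\varphi(x_0)=-\kappa$. By convexity, the bodies $(\{\varphi\le t\}-x_0)/(t+\kappa)$ decrease in $t$. They have equal volumes, so they coincide. Thus $\varphi(x_0+\cdot)+\kappa$ is positively homogeneous. It follows that the domain of $\varphi$ is a translated cone, and that $\varphi^*$ is affine on its domain. By symmetry, $\varphi$ is affine on its domain as well.
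\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fun}]
If $C$ has a Lorentz factor, then \eqref{e:conic} and \eqref{e:lorentz} show that $f_C$ is not a local minimizer. Assume that it has none.

By \eqref{e:mean}, $h(f_C)=0$. Since $f_C^\circ(y)=e^{-n}f_C(-y)$, we also have $h(f_C^\circ)=n$. The linear map
\[
(x,s,t)\mapsto(x+s\one,\ s,\ t-\esc{\one,x})
\]
sends $D_{f_C}$ to the symmetric cone $C\times\R_+^2$, which has no Lorentz factor. Under this equivalence, both $a_{f_C}$ and $b_{f_C}$ become the identity element $(\one,1,1)$. The corresponding value of $\cM$ is $(n+2)^{n+2}\ell_C(\one)^2$.

Let $f_j\to f_C$ in $\LC_n$. By standard facts on log-concave functions (see for instance \cite[Lemma~3.2]{AKM}), $f_j$ and $f_j^\circ$ converge to $f_C$ and $f_C^\circ$ locally uniformly off the boundaries of the limiting supports, under a common exponentially decaying bound. So their entropies converge, and the triples of $f_j$ converge to the triple of $f_C$. For large $j$, Lemma~\ref{l:lift} and Theorem~\ref{t:cone} give
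\[
M(f_j)\ge e^n\ell_C(\one)^2=M(f_C).
\]

Suppose that equality holds along a subsequence. Then $f_j=c_je^{-\esc{b_j,\cdot}}\chi_{D_j}(\cdot+a_j)$, and $(D_j,a_j,b_j)\to(C,\one,\one)$ because $f_j\to f_C$. With $z=\esc{a_j,b_j}$, formula \eqref{e:conic} and Theorem~\ref{t:cone} give
\[
M(f_j)=e^zz^{-n}\cM(D_j,a_j,b_j)\ge e^nn^{-n}\cM(C,\one,\one)=M(f_C).
\]
Equality forces $z=n$, and the triple is then equivalent to $(C,\one,\one)$. This means that $f_j=c_j\,f_C\circ A_j$ with $A_j\in GL_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Let $C$ be the product of the cone of real positive semidefinite $3\times3$ matrices with $\R_+^{n-6}$. For the trace inner product, the integral of $e^{-\operatorname{tr}x}$ over the first factor is
\[
(2\pi)^{3/2}\,\Gamma(2)\Gamma(3/2)\Gamma(1)=\sqrt2\,\pi^2
\]
by \cite[Theorem~VII.1.1]{FK}, where $\Gamma$ now denotes Euler's function. Our inner product is twice the trace form, so $\ell_C(\one)=2^{3}\,2^{-6}\sqrt2\,\pi^2$ and $\ell_C(\one)^2=\pi^4/32$. For the orthant this quantity is $1$. Apply Theorems~\ref{t:fun} and \ref{t:body}, with $d=n-1$, and use \eqref{e:conic} and \eqref{e:body}. The body $K_C$ is not a polytope, because $\cE$ is infinite.
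\end{proof}

\begin{remark}
Lemma~\ref{l:lift} also identifies the global minimizers. By \eqref{e:body}, the theorem of \cite{O1} says that $\cM\ge N^N$ for all triples in $\R^N$, with equality only for simplicial cones. If $M(f)=e^n$, the case $N=n+2$ forces equality in Lemma~\ref{l:lift}. The case $N=n$ and Lemma~\ref{l:hom} then give $f=c\,f_0\circ A$, as in the proof of Theorem~\ref{t:fun}.
\end{remark}

Finally, we note that the dimension $d=5$ in Corollary~\ref{c:main} can be lowered by at most one. The argument is a local version of the one in \cite{CLXX}.

\begin{proposition}\label{p:low}
For $d\le3$, every strict local minimizer of $P$ in $\R^d$ is a simplex.
\end{proposition}

\begin{proof}
The case $d=1$ is trivial. Otherwise we use the following fact. If a polytope $Q$ with $s(Q)=0$ is not a simplex, then $Q$ or $Q^\circ$ has arbitrarily small deformations with the same face lattice and a smaller volume product. For $d=3$ this is proved in \cite[Sections~3--5]{CLXX}. For $d=2$ it follows from \cite[Theorem~1 and Proposition~7]{MR} by moving one vertex.

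Let $K$ be a strict local minimizer. In the space of affine classes, choose a compact neighborhood of $K$ on which $K$ is the only minimizer. For large $m$, let $Q_m$ minimize $P$ among the polytopes in this neighborhood with at most $m$ vertices. Then $P(Q_m)\to P(K)$, so $Q_m\to K$. For large $m$, $Q=Q_m$ is therefore a local minimizer among polytopes with at most $m$ vertices. Translate it so that $s(Q)=0$.

If $Q'$ is close to $Q^\circ$ and has the same face lattice, then $(Q')^\circ$ is close to $Q$ and has at most $m$ vertices. Hence
\[
M(Q')\ge P((Q')^\circ)\ge P(Q)=M(Q^\circ).
\]
Taking translates of $Q^\circ$ for $Q'$ shows that $s(Q^\circ)=0$. Applying the inequality to $Q'-s(Q')$ then gives $P(Q')\ge P(Q^\circ)$. By the fact above, $Q_m$ is a simplex, and so is $K$.
\end{proof}

\end{document}
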